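# Diffusions on the Thoma simplex from products of transpositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski proved that the up–down Markov chains of the z–measures converge to a reversible ergodic diffusion on the Thoma simplex, and they found its generator, spectrum and Dirichlet form. We give a short proof of all these statements. Written on normalized characters, the $n$th chain is exactly $\mathbf 1+A/((n+1)(n+zz'))$, where $A$ is the limit differential operator. Both this identity and the character asymptotics needed for the limit are obtained by counting products of transpositions.

**Keywords:** Up–down chains; Thoma simplex; z–measures; Jucys–Murphy elements; diffusion processes

**Contents**

Introduction
1. The abstract formalism
2. The z–measures and the characters
3. The up–down operator as a differential operator
4. Convergence of Markov semigroups
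5. The limit process

References

## Introduction

The z–measures are probability measures $M_n$ on the sets $\mathbb Y_n$ of Young diagrams with $n$ boxes. They come from harmonic analysis on the infinite symmetric group. Each $M_n$ is preserved by a Markov operator $T_n$, whose step adds a random box and then deletes one. The behavior of these chains for large $n$ was determined by Borodin and Olshanski [BO]. The purpose of this note is to derive their theorem directly from textbook facts about the finite symmetric groups.

**The theorem.** Place $\mathbb Y_n$ in the Thoma simplex $\Omega$ and let the chain make $n^2$ steps per unit of time. Then the following holds for all parameters $(z,z')$ of the principal and complementary series.

- The operators $n^2(T_n-\mathbf 1)$ converge to an operator $A$ on an algebra of polynomial functions on $\Omega$. The closure of $A$ generates a Markov semigroup, and $T_n^{[n^2t]}$ converges to it. This is [BO, Theorem 5.1] and our Theorem 4.1. We obtain convergence uniformly on the whole half-line $t\ge0$.
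- The operator $A$ is an explicit second order differential operator, with an explicit action on Schur functions. This is [BO, Theorem 6.1 and (5.1)] and our (3.1), (3.2).
- The limit process has continuous paths, and it is ergodic and reversible with respect to $P=\lim M_n$. Its spectrum and Dirichlet form are explicit. These are [BO, Theorems 7.1–7.4] and our Theorems 5.1–5.4.

**Earlier proofs.** In [BO], $T_n$ is computed on Frobenius–Schur functions with the help of Kerov's representation of $\mathfrak{sl}(2)$, which is integrated to the group at integral parameters. The limit is taken by the Hille–Yosida and Trotter–Kurtz theorems. The differential form of $A$ requires a second computation, with the vertex operator of Lascoux and Thibon [LT]. The measure $P$ is supplied by the description of the boundary of the Young graph [VK], [KOO]. Olshanski [Ol] gave another proof, valid for any Jack parameter, through a long computation in interlacing coordinates.

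Fulman [Fu] and Petrov [P] obtained the spectrum of $T_n$ from a commutation relation. The closest work to ours is that of Féray and Rivera-Lopez [FR], who build explicit eigenfunctions and a general limit theorem on such a relation. The approximation of the discrete functions by continuous ones is a hypothesis there. They point out that it is nontrivial to verify for partitions, and that their theory does not give the differential form of the generator. Recently L. Zhou and Y. Zhou [ZZ] linked the differential form to the action on Jack functions by taking two commutators with the content operator. They take the existence of the diffusion and the boundary theorem as known.

The shortest route through this literature thus has three separate parts: a spectral theory of the chains, the asymptotic theory of the Young graph, and a computation of the differential operator.

**The present argument.** We test the chains on the normalized characters $\lambda\mapsto\chi^\lambda(u)/\dim\lambda$, where $u\in S_n$. Let $X_i=(1\,i)+\dots+(i-1\ i)$ be the Jucys–Murphy elements. The proof rests on two counts.

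1. Listing the cycle types in $uX_{n+1}$ and $uX_{n+1}^2$ shows that $T_n$ is conjugate to $\mathbf 1+\varepsilon_nA$, with $A$ already in differential form.
2. Almost all terms of $X_1^k+\dots+X_n^k$ are $(k+1)$–cycles. This shows that the conjugating map is asymptotically the restriction of functions from $\Omega$ to $\mathbb Y_n$.

Consequently each eigenfunction of $A$ is uniformly close to an exact eigenfunction of $T_n$, and neither has to be written down. The limit theorem reduces to $(1-\sigma/n^2)^{n^2t}\to e^{-\sigma t}$.

We use no shifted or Frobenius–Schur functions, $\mathfrak{sl}(2)$–modules, interlacing coordinates or vertex operators. We also use no boundary theorem and no generation or approximation theorem for semigroups. The normalization of the z–measures and the existence of $P$ come out of the proof. The facts we quote are (F1)–(F3) in §2.3 and (F4)–(F5) in §5. Unlike [Ol] and [FR], the argument is specific to the symmetric groups.

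**What is borrowed.** The formulas produced by the two counts are known. The contribution of this note is the way they are proved and combined. Lemma 3.2 is equivalent to [BO, Lemma 6.3]; see also [CG], [ZZ]. We prove it by the cut-and-join method of Goulden [G], which was applied to Jucys–Murphy elements by Féray [Fe]. The passage from that lemma to (3.4) and (3.5) also appears in [ZZ, §3], and (3.5) is Kerov's commutation relation. Lemma 4.2 is a form of the character asymptotics of Vershik–Kerov [VK] and Kerov–Olshanski [KO]; for its connection with Jucys–Murphy elements see [LT], [CGS]. Eigenfunctions whose rescaled eigenvalues do not depend on $n$ are central to [FR].

**Organization of the paper.** In §1 we carry out the limit transition under three assumptions. In §2 we define the model and state the algebraic facts that we need. The first count is made in §3. The second is made in §4, where the assumptions are verified. In §5 we describe the limit process.

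## 1. The abstract formalism

In this section $\Omega$ is any compact metric space, $\mathbb Y_n$ are any finite sets with maps $\iota_n:\mathbb Y_n\to\Omega$, and $T_n$ is a Markov operator on $\mathbb Y_n$. Functions are real, norms are supremum norms, and $\langle\,\cdot\,\rangle_P$ is the integral against $P$. Put $\pi_nf=f\circ\iota_n$ for $f\in C(\Omega)$, and fix $\varepsilon_n>0$ with $n^2\varepsilon_n\to1$. We make three assumptions.

(A1) Each $\omega\in\Omega$ is the limit of a sequence $\iota_n(\lambda_n)$ with $\lambda_n\in\mathbb Y_n$.

(A2) An operator $A$ acts in a dense subspace $\mathcal F\subset C(\Omega)$. This subspace is spanned by the constant $1$, with $A1=0$, and by eigenfunctions of $A$ with strictly negative eigenvalues.

(A3) If $f\in\mathcal F$ and $Af=-\sigma f$, then for large $n$ there are functions $f_n$ on $\mathbb Y_n$ with
$$T_nf_n=(1-\varepsilon_n\sigma)f_n,\qquad \|f_n-\pi_nf\|\to0 .$$

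By a *Markov semigroup* we mean a strongly continuous semigroup of positive operators in $C(\Omega)$ that fix $1$.

**Proposition 1.1.** *The operator $A$ is closable, and its closure generates a Markov semigroup $\{T(t)\}$. For every $f\in C(\Omega)$,*
$$\lim_{n\to\infty}\ \sup_{t\ge0}\ \bigl\|T_n^{[n^2t]}\pi_nf-\pi_nT(t)f\bigr\|=0. \tag{1.1}$$

*Proof.* Define $T(t)$ on $\mathcal F$ by $T(t)f=e^{-\sigma t}f$ whenever $Af=-\sigma f$. Since $T_n$ is a contraction, for such $f$, large $n$ and all $k\ge0$ we have
$$\|T_n^k\pi_nf-(1-\varepsilon_n\sigma)^k\pi_nf\|\le2\|f_n-\pi_nf\|.$$
The monotone functions $t\mapsto(1-\varepsilon_n\sigma)^{[n^2t]}$ converge pointwise on $[0,\infty]$ to the continuous function $e^{-\sigma t}$, so they converge uniformly. This proves (1.1) for $f\in\mathcal F$.

Evaluating at the points $\lambda_n$ of (A1), we get $T(t)f(\omega)=\lim(T_n^{[n^2t]}\pi_nf)(\lambda_n)$. Hence
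$$\min f\le T(t)f\le\max f,\qquad f\in\mathcal F. \tag{1.2}$$
So $T(t)$ extends to a contraction of $C(\Omega)$. The semigroup law, strong continuity, (1.1) and (1.2) pass to $C(\Omega)$ by density.

The generator $\mathcal A$ of this semigroup is a closed extension of $A$. Let $g$ be in its domain. As $(\mathbf 1-A)\mathcal F=\mathcal F$ is dense, there are $g_k\in\mathcal F$ with $(\mathbf 1-A)g_k\to(\mathbf 1-\mathcal A)g$. Applying the bounded operator $(\mathbf 1-\mathcal A)^{-1}=\int_0^\infty e^{-t}T(t)\,dt$ gives $g_k\to g$. Thus $\mathcal A$ is the closure of $A$. ∎

**Proposition 1.2.** (1) *The semigroup has a unique invariant probability measure $P$, and $\|T(t)f-\langle f\rangle_P\|\to0$ as $t\to\infty$, for every $f\in C(\Omega)$.*

(2) *Suppose that each $T_n$ is reversible with respect to a probability measure $M_n$. Then $\iota_n(M_n)\to P$ weakly, and the operators $T(t)$ are symmetric in $L^2(P)$.*

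*Proof.* (1) For $f\in\mathcal F$, the function $T(t)f$ tends in norm to the constant term in the eigenfunction expansion of $f$. By (1.2) this constant lies between $\min f$ and $\max f$, so it equals $\langle f\rangle_P$ for a probability measure $P$. The convergence extends to $C(\Omega)$ by density. Since $T(t)$ preserves constant terms, $P$ is invariant. If $Q$ is an invariant probability measure, then $\langle f\rangle_Q=\langle T(t)f\rangle_Q\to\langle f\rangle_P$, so $Q=P$.

(2) Let $Af=-\sigma f$ with $\sigma>0$. The invariance of $M_n$ forces $\langle f_n\rangle_{M_n}=0$, so $\langle\pi_nf\rangle_{M_n}\to0=\langle f\rangle_P$. By (A2) this gives the weak convergence. Together with (1.1) it yields
$$\langle g\cdot T(t)f\rangle_P=\lim_{n\to\infty}\langle\pi_ng\cdot T_n^{[n^2t]}\pi_nf\rangle_{M_n},\qquad f,g\in C(\Omega),$$
and the right-hand side is symmetric in $f$ and $g$. ∎

## 2. The z–measures and the characters

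### 2.1. The up–down chains

From now on $\mathbb Y_n$ is the set of Young diagrams with $n$ boxes. For $\lambda\in\mathbb Y_n$, let $V_\lambda$ be the irreducible $S_n$–module, with character $\chi^\lambda$ and dimension $\dim\lambda$. We write $\lambda\nearrow\nu$ if $\nu$ is $\lambda$ with one more box, denoted $\nu/\lambda$. The box $\square$ in row $i$ and column $j$ has content $c(\square)=j-i$.

Let $(z,z')$ belong to the principal series ($z'=\bar z\notin\mathbb R$) or to the complementary series ($N<z,z'<N+1$ for an integer $N$). Put
$$\theta=zz',\qquad\tau=z+z',\qquad w(c)=(z+c)(z'+c)=\theta+\tau c+c^2 .$$
Then $w(c)>0$ for all $c\in\mathbb Z$, and in particular $\theta>0$. Put also
$$\sigma_m=m(m-1+\theta),\qquad \varepsilon_n=1/\sigma_{n+1}.$$

The z–measure on $\mathbb Y_n$ is
$$M_n(\lambda)=\frac{(\dim\lambda)^2}{n!\,\theta(\theta+1)\cdots(\theta+n-1)}\prod_{\square\in\lambda}w(c(\square)).$$
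For $\lambda\in\mathbb Y_n$ and $\lambda\nearrow\nu$, the up and down transition probabilities are
$$p^\uparrow(\lambda,\nu)=\varepsilon_n\,w(c(\nu/\lambda))\frac{\dim\nu}{\dim\lambda},\qquad p^\downarrow(\nu,\lambda)=\frac{\dim\lambda}{\dim\nu};$$
they vanish for other pairs. By inspection,
$$M_n(\lambda)\,p^\uparrow(\lambda,\nu)=M_{n+1}(\nu)\,p^\downarrow(\nu,\lambda). \tag{2.1}$$
The up–down operator is the matrix product $T_n=p^\uparrow p^\downarrow$:
$$(T_ng)(\lambda)=\frac{\varepsilon_n}{\dim\lambda}\sum_{\nu:\,\lambda\nearrow\nu}w(c(\nu/\lambda))\sum_{\varkappa:\,\varkappa\nearrow\nu}g(\varkappa)\dim\varkappa. \tag{2.2}$$
We check in Corollary 3.3 that $M_n$ and $T_n$ are correctly normalized.

### 2.2. The Thoma simplex and the moment coordinates

The Thoma simplex $\Omega$ consists of the pairs $\omega=(\alpha,\beta)$ of nonincreasing nonnegative sequences with $\sum(\alpha_i+\beta_i)\le1$. It is compact and metrizable in the product topology.

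Suppose that $\lambda\in\mathbb Y_n$ has $d$ diagonal boxes, and let $\lambda'$ be its transpose. The modified Frobenius coordinates of $\lambda$ are $a_i=\lambda_i-i+\frac12$ and $b_i=\lambda'_i-i+\frac12$, for $i\le d$. They form an arbitrary pair of strictly decreasing sequences in $\{\frac12,\frac32,\dots\}$ of equal length and total sum $n$. We set $\iota_n(\lambda)=(a/n,\,b/n)$, completing both sequences by zeros.

Assumption (A1) holds. Indeed, consider the points with $\alpha_1>\dots>\alpha_d>0$ and $\beta_1>\dots>\beta_d>0$ for some $d$, where these $2d$ numbers sum to $1$. Such points are dense: truncate a given point, spread the missing mass over many small coordinates, and perturb. For such a point and large $n$, changing $n\alpha_i$ and $n\beta_i$ by $O(1)$ gives the coordinates of a diagram in $\mathbb Y_n$. So the distance to $\iota_n(\mathbb Y_n)$ tends to $0$ on a dense set, and hence everywhere.

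The moment coordinates are $q_0=1$ and
$$q_k(\omega)=\sum_i\alpha_i^{k+1}+(-1)^k\sum_i\beta_i^{k+1},\qquad k\ge1 .$$
They are continuous, since $\alpha_i,\beta_i\le1/i$. They are the moments of the probability measure
$$\sum\alpha_i\delta_{\alpha_i}+\sum\beta_i\delta_{-\beta_i}+\Bigl(1-\sum(\alpha_i+\beta_i)\Bigr)\delta_0$$
on $[-1,1]$. This measure determines $\omega$, so the $q_k$ separate points. Moreover $q_1,q_2,\dots$ are algebraically independent, because $\det[\partial q_k/\partial\alpha_i]_{i,k=1}^d$ is a nonzero multiple of $\prod\alpha_i\prod_{i<j}(\alpha_i-\alpha_j)$.

By the Stone–Weierstrass theorem, $\mathcal F=\mathbb R[q_1,q_2,\dots]$ is dense in $C(\Omega)$. Give $q_k$ the weight $k+1$ for $k\ge1$, and let $\mathcal F^m$ be the span of the monomials of weight at most $m$.

### 2.3. Symmetric functions and symmetric groups

Let $\Lambda=\mathbb R[p_1,p_2,\dots]$ be the algebra of symmetric functions, with $\deg p_k=k$, and let $\Lambda_n$ be its component of degree $n$. Define a linear map $\operatorname{ch}_n:\mathbb R[S_n]\to\Lambda_n$ by sending a permutation with cycle lengths $k,l,\dots$ to $p_kp_l\cdots$. Put $X_i=\sum_{j<i}(j\,i)$, so that $X_1=0$. We use three classical facts.

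(F1) [Ma, I.4–I.5] The Schur functions $s_\lambda$, $\lambda\in\mathbb Y_n$, form a basis of $\Lambda_n$, and $p_1s_\lambda=\sum_{\nu:\,\lambda\nearrow\nu}s_\nu$. In the inner product for which the $s_\lambda$ are orthonormal, multiplication by $p_k$ is adjoint to $d_k:=k\,\partial/\partial p_k$.

(F2) (Frobenius' formula [Ma, I.7].) For $x\in\mathbb R[S_n]$ we have $\operatorname{ch}_nx=\sum_{\lambda\in\mathbb Y_n}\chi^\lambda(x)s_\lambda$.

(F3) (Young, Jucys, Murphy; see [OV].) For $\nu\in\mathbb Y_{n+1}$, the restriction of $V_\nu$ to $S_n$ is $\bigoplus_{\lambda\nearrow\nu}V_\lambda$, and $X_{n+1}$ acts on the summand $V_\lambda$ as the scalar $c(\nu/\lambda)$.

### 2.4. Normalized characters

Let $F\mapsto F^\circ$ be the homomorphism $\Lambda\to\mathcal F$ with $p_k^\circ=q_{k-1}$; in particular $p_1^\circ=1$. It matches the monomials of degree $n$ with the monomials of weight at most $n$, so it maps $\Lambda_n$ bijectively onto $\mathcal F^n$. We can therefore define a linear bijection $J_n:\mathcal F^n\to C(\mathbb Y_n)$ by the expansion
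$$f=\sum_{\lambda\in\mathbb Y_n}(J_nf)(\lambda)\,\dim\lambda\cdot s_\lambda^\circ . \tag{2.3}$$
By (F2), $J_n$ turns monomials into normalized characters:
$$\bigl(J_n(\operatorname{ch}_nx)^\circ\bigr)(\lambda)=\frac{\chi^\lambda(x)}{\dim\lambda},\qquad x\in\mathbb R[S_n]. \tag{2.4}$$
In particular $J_n1=1$.

## 3. The up–down operator as a differential operator

Define $A:\mathcal F\to\mathcal F$ by
$$\begin{aligned}
A={}&\sum_{i,j\ge1}(i+1)(j+1)(q_{i+j}-q_iq_j)\frac{\partial^2}{\partial q_i\partial q_j}
+\sum_{i\ge1}(i+1)\bigl(\tau q_{i-1}-(i+\theta)q_i\bigr)\frac{\partial}{\partial q_i}\\
&+\sum_{i,j\ge0}(i+j+3)\,q_iq_j\frac{\partial}{\partial q_{i+j+2}} .
\end{aligned} \tag{3.1}$$

**Theorem 3.1.** (1) *For $\mu\in\mathbb Y_m$,*
$$As_\mu^\circ=-\sigma_ms_\mu^\circ+\sum_{\varkappa:\,\varkappa\nearrow\mu}w(c(\mu/\varkappa))\,s_\varkappa^\circ . \tag{3.2}$$
*In particular, $A$ preserves each $\mathcal F^m$.*

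(2) *On $\mathcal F^n$ we have $T_nJ_n=J_n(\mathbf 1+\varepsilon_nA)$.*

Both claims come from one formula for the operator $L:\Lambda\to\Lambda$ given by
$$Ls_\nu=\sum_{\lambda:\,\lambda\nearrow\nu}w(c(\nu/\lambda))\,s_\lambda .$$
In the rest of this section, $k$ and $l$ run over the positive integers unless stated otherwise.

**Lemma 3.2.** *We have*
$$L=\theta d_1+\tau\sum_kp_kd_{k+1}+\sum_{k,l}\bigl(p_kp_l\,d_{k+l+1}+p_{k+l-1}\,d_kd_l\bigr). \tag{3.3}$$

*Proof.* The adjoint of $L$ is $L^*s_\lambda=\sum_{\nu:\,\lambda\nearrow\nu}w(c(\nu/\lambda))s_\nu$. Take $u\in S_n$ and put $F=\operatorname{ch}_nu$ and $X=X_{n+1}$. By (F3),
$$\chi^\nu(u\,w(X))=\sum_{\lambda:\,\lambda\nearrow\nu}w(c(\nu/\lambda))\,\chi^\lambda(u).$$
Hence, by (F2),
$$L^*F=\operatorname{ch}_{n+1}(\theta u+\tau uX+uX^2).$$

We list the cycle types on the right. Note that $d_kF$ has one term for each point lying in a $k$–cycle of $u$, namely $F$ with the factor of that cycle removed. Likewise $d_kd_lF$ has one term for each ordered pair of points lying in two different cycles, of lengths $k$ and $l$.

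- In $S_{n+1}$ the permutation $u$ has one more fixed point. So $\operatorname{ch}_{n+1}u=p_1F$.
- In $u\cdot(i\ n{+}1)$ the point $n+1$ is inserted into the cycle of $i$. So $\operatorname{ch}_{n+1}(uX)=\sum_kp_{k+1}d_kF$.
- The terms of $uX^2$ are $u\cdot(i\ n{+}1)(j\ n{+}1)$ with $i,j\le n$. If $i$ and $j$ lie in different cycles of $u$, of lengths $k$ and $l$, these cycles and the point $n+1$ are joined into one cycle. Such terms contribute $\sum_{k,l}p_{k+l+1}d_kd_lF$.
- If $i$ and $j$ lie in the same $r$–cycle of $u$, possibly with $i=j$, the second transposition cuts the enlarged cycle in two. For fixed $i$, the $r$ choices of $j$ give the lengths $(1,r),(2,r-1),\dots,(r,1)$. Such terms contribute $\sum_{k,l}p_kp_ld_{k+l-1}F$.

The monomials $F$ span $\Lambda$, so
$$L^*=\theta p_1+\tau\sum_kp_{k+1}d_k+\sum_{k,l}\bigl(p_{k+l+1}\,d_kd_l+p_kp_l\,d_{k+l-1}\bigr).$$
Taking adjoints by (F1) gives (3.3). ∎

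*Proof of Theorem 3.1.* (1) Let $F\in\Lambda_n$. Euler's identity $\sum_kp_kd_kF=nF$, used twice, gives
$$\sigma_nF=\sum_{k,l}p_kp_l\,d_kd_lF+\sum_k(k-1+\theta)\,p_kd_kF .$$
Subtracting this from $p_1LF$, we get
$$\begin{aligned}
p_1LF-\sigma_nF={}&\sum_{k,l\ge2}(p_1p_{k+l-1}-p_kp_l)\,d_kd_lF+\sum_{k\ge2}\bigl(\tau p_1p_{k-1}-(k-1+\theta)p_k\bigr)d_kF\\
&+\sum_{k,l}p_1p_kp_l\,d_{k+l+1}F .
\end{aligned}$$
All terms with $d_1$ have cancelled, so we may set $p_1=1$ before differentiating. The operator on the right then becomes (3.1). Thus
$$AF^\circ=(LF)^\circ-\sigma_nF^\circ,\qquad F\in\Lambda_n . \tag{3.4}$$
For a Schur function this is (3.2).

(2) By (3.3), the Leibniz rule and Euler's identity,
$$L(p_1F)=p_1LF+(\theta+2n)F . \tag{3.5}$$
Since $\theta+2n=\sigma_{n+1}-\sigma_n$, formulas (3.4) and (3.5) give
$$\varepsilon_n\bigl(L(p_1F)\bigr)^\circ=(\mathbf 1+\varepsilon_nA)F^\circ .$$
Now put $g=J_nF^\circ$, so that $F=\sum_\varkappa g(\varkappa)\dim\varkappa\cdot s_\varkappa$. By (F1), the definition of $L$, and (2.2),
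$$\varepsilon_nL(p_1F)=\sum_{\lambda\in\mathbb Y_n}(T_ng)(\lambda)\dim\lambda\cdot s_\lambda .$$
In view of (2.3), the last two formulas say that $J_n(\mathbf 1+\varepsilon_nA)F^\circ=T_ng$. ∎

**Corollary 3.3.** *$M_n$ is a probability measure, and $T_n$ is a Markov operator, reversible with respect to $M_n$.*

*Proof.* The rows of $p^\downarrow$ sum to $1$ by (F3). The row sums of $p^\uparrow$ are therefore the values of $T_n1$, and $T_n1=1$ by Theorem 3.1(2). Summing (2.1) over $\lambda$ and $\nu$ shows that every $M_n$ has the same mass as $M_1$, which is $1$. Finally, by (2.1),
$$M_n(\lambda)T_n(\lambda,\varkappa)=\sum_\nu M_{n+1}(\nu)\,p^\downarrow(\nu,\lambda)\,p^\downarrow(\nu,\varkappa),$$
and this is symmetric in $\lambda$ and $\varkappa$. ∎

## 4. Convergence of Markov semigroups

**Theorem 4.1.** (1) *Fix $m$. For large $n$, the map $\pi_n$ is injective on $\mathcal F^m$ and $T_n$ preserves $\pi_n(\mathcal F^m)$. If this space is identified with $\mathcal F^m$, then $n^2(T_n-\mathbf 1)\to A$ on $\mathcal F^m$.*

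(2) *The operator $A$ is closable in $C(\Omega)$, and its closure generates a Markov semigroup $\{T(t)\}$. For every $f\in C(\Omega)$ we have $\|T_n^{[n^2t]}\pi_nf-\pi_nT(t)f\|\to0$, uniformly in $t\ge0$.*

After Theorem 3.1, it remains to compare $J_n$ with $\pi_n$.

**Lemma 4.2.** *Fix $m$. For $n\ge m$ there are linear maps $R_n:\mathcal F^m\to\mathcal F^m$ such that $\pi_n=J_nR_n$ on $\mathcal F^m$ and $R_n=\mathbf 1+O(1/n)$.*

*Proof.* Put
$$h_k(x)=(x+\tfrac12)^{k+1}-(x-\tfrac12)^{k+1}=(k+1)x^k+\text{lower terms}.$$
The contents in the $i$th diagonal hook of $\lambda\in\mathbb Y_n$ are the integers from $-b_i+\frac12$ to $a_i-\frac12$. The sum of $h_k$ over them telescopes to $a_i^{k+1}-(-b_i)^{k+1}$. Hence
$$\sum_{\square\in\lambda}h_k(c(\square))=n^{k+1}(\pi_nq_k)(\lambda).$$
By (F3) and induction on $n$, the element $\sum_{i=1}^nh_k(X_i)$ acts on $V_\lambda$ as the scalar on the left.

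It suffices to define $R_n$ on a monomial $f=q_{k_1}\cdots q_{k_r}$. Since the spaces $\mathcal F^m$ are nested, we may assume that its weight $\sum(k_s+1)$ equals $m$. The element
$$Z=\prod_{s=1}^r\ \sum_{i=1}^nh_{k_s}(X_i)\in\mathbb R[S_n]$$
acts on $V_\lambda$ as the scalar $n^m(\pi_nf)(\lambda)$. So (2.4) gives $\pi_nf=J_nR_nf$, where
$$R_nf:=n^{-m}(\operatorname{ch}_nZ)^\circ .$$

Expand $Z$ by means of
$$\sum_{i=1}^nX_i^e=\sum_{i=1}^n\ \sum_{j_1,\dots,j_e<i}(j_1\,i)\cdots(j_e\,i).$$
A term of the expansion is labeled by $r$ blocks of indices $(i,j_1,\dots,j_e)$, with $e\le k_s$ in the $s$th block. Its coefficient depends only on the lengths of the blocks. There are at most $m$ indices in all, and the permutation moves no other points. For a permutation $u$, the weight of $(\operatorname{ch}_nu)^\circ$ is the number of points moved by $u$. Therefore $R_nf\in\mathcal F^m$.

Only $O(n^{m-1})$ terms involve fewer than $m$ distinct indices. Each of the other terms has coefficient $\prod(k_s+1)$ and is a product $u$ of disjoint cycles of lengths $k_s+1$, so that $(\operatorname{ch}_nu)^\circ=f$. The only constraint on its $m$ distinct indices is that each block starts with its largest entry. The number of these terms is thus
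$$\frac{n(n-1)\cdots(n-m+1)}{\prod(k_s+1)} .$$
It follows that $R_nf=f+O(1/n)$, coefficient by coefficient. ∎

*Proof of Theorem 4.1.* (1) For large $n$, the map $R_n$ is invertible on the finite-dimensional space $\mathcal F^m$. So $\pi_n=J_nR_n$ is injective there, and Theorem 3.1(2) gives
$$n^2(T_n-\mathbf 1)\,\pi_n=\pi_n\cdot n^2\varepsilon_nR_n^{-1}AR_n .$$
This proves the invariance, and $n^2\varepsilon_nR_n^{-1}AR_n\to A$.

(2) We verify the assumptions of §1. Assumption (A1) and the density of $\mathcal F$ were checked in §2.2.

By (3.2), $A+\sigma_m$ maps $\mathcal F^m$ into $\mathcal F^{m-1}$. Since $0=\sigma_0<\sigma_1<\cdots$, this triangularity also shows that $A+\sigma_m$ is invertible on $\mathcal F^{m-1}$. Hence
$$\mathcal F^m=\mathcal F^{m-1}\oplus E_m,\qquad E_m:=\{f\in\mathcal F^m:Af=-\sigma_mf\}. \tag{4.1}$$
As $\mathcal F^0=\mathbb R1$, this is (A2).

For $f\in E_m$ take $f_n=J_nf=\pi_nR_n^{-1}f$. Then $T_nf_n=(1-\varepsilon_n\sigma_m)f_n$ by Theorem 3.1(2), and $\|f_n-\pi_nf\|\le\|R_n^{-1}f-f\|\to0$. This is (A3), and Proposition 1.1 applies. ∎

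## 5. The limit process

We need two standard facts from probability.

(F4) [EK, Ch. 4, Theorem 2.7] A Markov semigroup on a compact metric space is, for any initial distribution, the transition semigroup of a strong Markov process with càdlàg paths.

(F5) (Kolmogorov's criterion [RY, Ch. I, Theorem 2.1].) A real process with $\mathbb E|\xi(t)-\xi(s)|^4\le C|t-s|^2$ has a continuous modification.

Let $\boldsymbol\omega(t)$ be the process that (F4) associates with $\{T(t)\}$.

**Theorem 5.1.** *For any initial distribution, the strong Markov process $\boldsymbol\omega(t)$ has almost surely continuous paths.*

*Proof.* Fix $k$ and put $g_a=(q_k-a)^4$ for $a\in[-1,1]$. Since $g_a$ is a polynomial in $a$, the constant $C_k=\sup_a\|A^2g_a\|$ is finite. Take $\omega\in\Omega$ and $a=q_k(\omega)$. Then $g_a(\omega)=0$, and $Ag_a(\omega)=0$ because (3.1) has order two. The second derivative of $t\mapsto T(t)g_a(\omega)$ is $T(t)A^2g_a(\omega)$, so Taylor's formula gives $T(t)g_a(\omega)\le C_kt^2/2$. By the Markov property,
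$$\mathbb E\,\bigl|q_k(\boldsymbol\omega(s+t))-q_k(\boldsymbol\omega(s))\bigr|^4\le C_kt^2/2 .$$
By (F5), the process $q_k(\boldsymbol\omega(t))$ has a continuous modification. Being right-continuous, it is itself almost surely continuous. The countably many functions $q_k$ separate points, so $\boldsymbol\omega(t)$ has no jumps. ∎

**Theorem 5.2.** (1) *The measures $\iota_n(M_n)$ converge weakly to a probability measure $P$, the boundary z–measure. It is the only stationary distribution of $\boldsymbol\omega(t)$, and the process is reversible with respect to it.*

(2) *For every $f\in C(\Omega)$ we have $\|T(t)f-\langle f\rangle_P\|\to0$ as $t\to\infty$.*

(3) *The stationary chains, embedded by $\iota_n$ and observed at the times $[n^2t]$, converge to the stationary process in finite-dimensional distributions.*

*Proof.* Claims (1) and (2) follow from Proposition 1.2 and Corollary 3.3. For (3), take $g_0,\dots,g_r\in C(\Omega)$ and $t_0<\dots<t_r$, and put $k_j=[n^2t_j]-[n^2t_{j-1}]$. The corresponding joint moment of the chain is
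$$\bigl\langle\pi_ng_0\cdot T_n^{k_1}(\pi_ng_1\cdots T_n^{k_r}\pi_ng_r)\bigr\rangle_{M_n}.$$
Apply (1.1) and strong continuity $r$ times, starting from the inside, and then apply (1). The limit is $\langle g_0\cdot T(t_1-t_0)(g_1\cdots T(t_r-t_{r-1})g_r)\rangle_P$, which is the joint moment of the process. ∎

**Theorem 5.3.** *The space $\mathcal F$ is the direct sum of the eigenspaces of $A$, and they are orthogonal in $L^2(P)$. The eigenvalues are $0$, which is simple, and $-m(m-1+zz')$ for $m=2,3,\dots$. The multiplicity of the latter is the number of partitions of $m$ into parts of size at least $2$.*

*Proof.* The decomposition is given by (4.1). The dimension of $E_m$ is the number of monomials of weight exactly $m$. This is the stated number of partitions, and it is $0$ for $m=1$. The $E_m$ lie in distinct eigenspaces of the symmetric operator $T(1)$, so they are orthogonal. ∎

**Theorem 5.4.** *For $f,g\in\mathcal F$ we have $-\langle Af\cdot g\rangle_P=\langle\Gamma(f,g)\rangle_P$, where*
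$$\Gamma(f,g)=\sum_{i,j\ge1}(i+1)(j+1)(q_{i+j}-q_iq_j)\frac{\partial f}{\partial q_i}\frac{\partial g}{\partial q_j}.$$

*Proof.* By (3.1) and the Leibniz rule, $2\Gamma(f,g)=A(fg)-Af\cdot g-f\cdot Ag$. Integrate against $P$. The first term on the right gives $0$ by stationarity, and the other two have equal integrals by reversibility. ∎
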